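\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\P}{\mathcal{P}}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\Ins}{Ins}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Baxter tree-like tableaux as labeled trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aval, Boussicault, Bouvel, Guibert and Silimbani gave bijections from Baxter
tree-like tableaux to packed floorplans, to inverses of twisted Baxter
permutations, and to triples of non-intersecting lattice paths. We give short
proofs that these same three maps are bijections. In a Baxter tableau, the points
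Northwest of a given point are exactly its ancestors. It follows that the tableau
can be encoded by an increasing binary tree subject to a single condition, and the
floorplan and the permutation are both read from one function on the cells. The
proofs use no enumerative result.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Baxter numbers}
\[
Bax_n=\frac{2}{n(n+1)^2}\sum_{k=1}^n\binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}
\]
count a class of permutations that arose in the study of commuting
functions~\cite{Baxter,CGHK}. They count many other families as well
(see~\cite{FFNO}), and three of these concern us here.

\emph{Mosaic floorplans} are dissections of a rectangle into rectangles, taken up
to sliding of the walls~\cite{Yao,ABP}. Each has a canonical drawing, called a
\emph{packed floorplan}~\cite{BTLT}. \emph{Twisted Baxter permutations} come from
Reading's work on lattice congruences~\cite{Reading}; for their enumeration
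see~\cite{West,LR,Giraudo}. \emph{Triples of non-intersecting lattice paths} are
the family for which the formula above is most accessible, since they are counted
by a determinant~\cite{Lindstrom,GV,Viennot}.

Aval, Boussicault, Bouvel, Guibert and Silimbani~\cite{BTLT} connected these three
families through a pattern-avoiding class of the tree-like tableaux
of~\cite{ABN}. Their main result (Theorems 14, 29 and 40 of~\cite{BTLT}) is that
three explicit maps $\Phi_\F$, $\Phi_\B$ and $\Phi_\P$, defined on this class, are
bijections. Each map is treated by its own method. For $\Phi_\F$, they count the
segments of a floorplan, build a tableau from it ribbon by ribbon, and compare two
orderings through a case analysis. For $\Phi_\B$, they work with all tree-like
tableaux and match crossings with occurrences of a bivincular pattern. For
$\Phi_\P$, they prove injectivity and conclude with known enumerations.

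Our purpose is to prove the same result, for the same maps, more simply. We first
note that the pattern condition says that the Northwest order on the points is the
ancestor order (Lemma~\ref{lem:ancestors}). We then describe which labelings of
the points are produced by the insertion procedure of~\cite{ABN}
(Proposition~\ref{prop:tight}). The description involves the function
\[
f(x)=\text{the largest label of a point weakly Northwest of the cell } x .
\]
After this step, insertions and ribbons are no longer needed. The floorplan is the
partition into level sets of $f$, and the permutation is $f$ read along a border.
The only result that the three proofs take from the literature is the insertion
theorem of~\cite{ABN}, which is already needed to define $\Phi_\F$ and $\Phi_\B$.

Several ingredients have earlier sources, although all are proved here. The block
decomposition of a Baxter tableau, its consequences for the permutation and for
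the middle path, and the order in which we remove the tiles of a floorplan are
from~\cite{BTLT}. Section~\ref{sec:floorplans} is close in spirit to the work of
Law and Reading~\cite{LR} (see also~\cite{ACFF}), who map all permutations onto
diagonal rectangulations and find one twisted Baxter permutation in each fiber.
The correspondence between binary trees and pairs of paths in
Section~\ref{sec:paths} is classical~\cite{DV,DG,PRV}.

Section~\ref{sec:tlt} recalls the tableaux and encodes them by labeled trees.
Sections~\ref{sec:floorplans}, \ref{sec:perm} and~\ref{sec:paths} deal with
floorplans, permutations and paths, and can be read independently of one another.

\section{Baxter tree-like tableaux}\label{sec:tlt}

\subsection{Tableaux and their insertion procedure}

The cell $(r,c)$ lies in row $r$ from the top and column $c$ from the left. A
\emph{line} is a row or a column. For $x=(r,c)$ and $y=(r',c')$, we write
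\[
x\le y \ \text{ if } r\le r' \text{ and } c\le c',
\qquad\qquad
x\nearrow y \ \text{ if } r>r' \text{ and } c<c',
\]
and we set $x\vee y=(\max(r,r'),\max(c,c'))$. Thus $x$ and $y$ are incomparable
exactly when $x\nearrow y$ or $y\nearrow x$. A \emph{Ferrers diagram} is a finite
lower set for $\le$. Its \emph{border} is its Southeast boundary, read from
Southwest to Northeast as a word in the steps $E$ and $N$. Its \emph{rim} is the
sequence, in the same direction, of the last cells of its Northwest--Southeast
diagonals.

\begin{definition}
A \emph{tree-like tableau} (TLT) is a Ferrers diagram with a set of marked cells,
called \emph{points}, such that:
\begin{enumerate}
\item $(1,1)$ is a point, the \emph{root};
\item every other point has a point above it in its column or a point to its left
in its row, but not both; the nearest such point is its \emph{parent};
\item every line contains a point.
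\end{enumerate}
Its \emph{size} is its number of points. A \emph{crossing} is an empty cell having
both a point above it in its column and a point to its left in its row.
\end{definition}

The points form a binary tree, in which a left child lies below its parent and a
right child lies to the right of its parent. The root is the first point of both
its lines, and any other point is the first point of exactly one. Hence
\begin{equation}\label{eq:lines}
\text{$n$ points satisfying (1) and (2) occupy exactly $n+1$ lines.}
\end{equation}

We now recall the insertion procedure, which also labels the points. Let $T$ be a
TLT whose points $p_1,\dots,p_n$ carry the labels $1,\dots,n$, and let $\Lambda$
be a line of $T$. If $\Lambda$ is a row, insert a new column just after the last
cell of $\Lambda$, running from the top of the diagram down to $\Lambda$, and put
a point $p_{n+1}$ in its bottom cell. If $\Lambda$ is a column, do the transposed
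operation. Then, if $p_{n+1}\nearrow p_n$, add along the border a \emph{ribbon}
(a connected strip with no $2\times2$ square) of empty cells, from the cell just
right of $p_{n+1}$ to the cell just below $p_n$. Call the result
$\Ins(T,\Lambda)$.

\begin{theorem}[{\cite[Section 2]{ABN}}]\label{thm:ABN}
Every TLT of size $n$ is obtained from the one-cell TLT by a unique sequence of
$n-1$ insertions.
\end{theorem}

The points of a TLT always carry these labels, which are the ones used
in~\cite{BTLT}. They increase from parent to child. We identify the cells and
lines of the intermediate tableaux with those they become in the final one.

\begin{observation}[\cite{ABN}]\label{obs:ribbon}
The crossings of a TLT are the cells that were added in ribbons.
\end{observation}

\begin{proof}
A ribbon cell comes after all the points of its row and of its column, so it is a
crossing when it is added. An empty cell of a new column (resp.\ row) has no point
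above it (resp.\ to its left), so it is not. Finally, a new point never lies above
or to the left of an older cell in the same line.
\end{proof}

\subsection{The Baxter condition and the ancestor order}

\begin{definition}[\cite{BTLT}]
A TLT is \emph{Baxter} if no choice of rows and columns induces one of the
patterns
\[
\left[\begin{smallmatrix}*&\bullet&\circ\\ \bullet&\circ&\bullet\end{smallmatrix}\right]
\qquad\text{and}\qquad
\left[\begin{smallmatrix}*&\bullet\\ \bullet&\circ\\ \circ&\bullet\end{smallmatrix}\right],
\]
where $\bullet$ is a point, $\circ$ an empty cell, and $*$ either. Let $\T_n$ be
the set of Baxter TLTs of size $n$, and $\T_{(k,\ell)}$ the set of those with $k$
rows and $\ell$ columns.
\end{definition}

We count a point among its own ancestors.

\begin{lemma}\label{lem:ancestors}
For a TLT, the following are equivalent:
\begin{enumerate}
\item[(a)] it is Baxter;
\item[(b)] no crossing has a point to its right in its row, or below it in its column;
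\item[(c)] for all points $p$ and $q$, if $q\le p$ then $q$ is an ancestor of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two empty cells of each pattern are forced by condition (2). The patterns
therefore describe precisely a crossing followed by a point in its row or column,
and (a) is equivalent to (b).

Assume (b). Let $p$ be a point with parent $p'$, say in the same row, and let
$q\le p$ be a point other than $p$. By (2), $q$ is not in the column of $p$. If
$q$ were strictly to the right of $p'$, the cell $p'\vee q$ would be a crossing
with $p$ to its right. So $q\le p'$, and (c) follows by induction. Conversely, a
point above a crossing and a point to its left are incomparable. Under (c), they
cannot both be $\le p$ for a point $p$, which gives (b).
\end{proof}

Condition (c) does not involve the shape of the tableau. Call \emph{skeleton} a
set of cells of a rectangular box satisfying (1), (2), (3) and (c); these are
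special non-ambiguous trees in the sense of~\cite{NAT}. The \emph{hull} of a
skeleton is the smallest Ferrers diagram containing it. A Baxter TLT is thus a
skeleton together with any Ferrers diagram lying between its hull and its box.

\begin{lemma}\label{lem:blocks}
In a skeleton, if $a$ is in the left subtree and $b$ is in the right subtree of
the same point, then $a\nearrow b$. Every binary tree is the tree of exactly one
skeleton.
\end{lemma}

\begin{proof}
The relation $a\nearrow b$ holds for the two children of the point. Replace $a$ or
$b$ by one of its children. The pair stays incomparable by (c), and it cannot
become $b\nearrow a$ since only one coordinate has changed. This proves the first
claim.

As no line is empty, the box therefore splits into four blocks
\begin{equation}\label{eq:blocks}
\begin{array}{|c|c|}\hline O&R\\ \hline L&\phantom{O}\\ \hline\end{array}
\end{equation}
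where $L$ and $R$ are skeletons of the two subtrees of the root, $O$ contains only
the root, and the fourth block has no point. Here an empty $L$ counts as a box
with no row and one column, and an empty $R$ as a box with one row and no column.
Conversely, any $L$ and $R$ assembled in this way form a skeleton. The second
claim follows by induction.
\end{proof}

\begin{observation}\label{obs:hull}
In \eqref{eq:blocks}, the hull is the union of $O$ and the hulls of $L$ and $R$.
Its border is the border for $L$ followed by the border for $R$, where an empty
$L$ contributes $E$ and an empty $R$ contributes $N$. Its rim is the rim for $L$,
then the Southeast cell of $O$, then the rim for $R$.
\end{observation}

\begin{proof}
The block $O$ lies in the hull, because a non-empty $L$ has a point in its last
column, a non-empty $R$ has a point in its last row, and otherwise $O$ is the root
alone. The rest is read from~\eqref{eq:blocks}.
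\end{proof}

\subsection{Tight labelings}

A \emph{labeled skeleton} is a skeleton whose points are numbered $p_1,\dots,p_n$
so that labels increase from parent to child. By (c), $p_i\le p_j$ implies
$i\le j$. For every cell $x$ of the box, set
\[
f(x)=\max\{\,j : p_j\le x\,\}.
\]
The function $f$ is weakly increasing, and $f(p_j)=j$.

\begin{definition}
An index $j$ is a \emph{drop} if $p_{j+1}\nearrow p_j$. A labeled skeleton is
\emph{tight} if $f(p_j\vee p_{j+1})=j+1$ for every drop $j$.
\end{definition}

\begin{proposition}\label{prop:tight}
Keeping only the points and their labels is a bijection from $\T_n$ to the set of
tight labeled skeletons with $n$ points.
\end{proposition}

\begin{proof}
Let $T\in\T_n$, and suppose that tightness fails at a drop $j$. Among the points
$\le p_j\vee p_{j+1}$ with label greater than $j+1$, let $q$ have the smallest
label. The parent of $q$ then has label at most $j+1$, so the line $\Lambda$
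joining it to $q$ existed when the ribbon from $p_{j+1}$ to $p_j$ was added. Since
$q\not\le p_j$ and $q\not\le p_{j+1}$, the point $q$ is strictly lower than $p_j$
and strictly further right than $p_{j+1}$. Hence $\Lambda$ meets that ribbon. So
$q$ was inserted after a crossing of $\Lambda$, contradicting (b).

Now let $S$ be a tight labeled skeleton with $n\ge2$ points. We show by induction
that it has exactly one preimage. Let $\Lambda$ be the line joining the leaf $p_n$
to its parent. Deleting $p_n$ with its other line leaves a tight labeled skeleton,
which comes from a unique $T'\in\T_{n-1}$. By Theorem~\ref{thm:ABN}, the only
candidate for a preimage of $S$ is $T=\Ins(T',\Lambda)$.

Suppose that $\Lambda$ contains a crossing $y$ of $T'$. It lies in a ribbon, so
$y\le p_j\vee p_{j+1}$ for some drop $j\le n-2$. In $S$, the point $p_n$ does not
come after $y$ in $\Lambda$, by (b). Thus $p_n\le y\le p_j\vee p_{j+1}$, which
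contradicts tightness. So $\Lambda$ contains no crossing of $T'$. The only new
crossings of $T$ are ribbon cells, and no point comes after them; hence $T$
satisfies (b) and is Baxter. Finally, $T$ has the same labeled tree as $S$, so its
labeled skeleton is $S$ by Lemma~\ref{lem:blocks}.
\end{proof}

Figure~\ref{fig:example} shows an example, with its images under the three maps
defined below.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\fill[lightgray] (2,0) rectangle (3,1);
\draw (0,0) grid (3,3);
\foreach \x/\y/\l in {0.5/2.5/1,0.5/0.5/2,2.5/2.5/3,2.5/1.5/4,1.5/0.5/5}
  \node[draw,circle,inner sep=1pt] at (\x,\y) {\small $\l$};
\begin{scope}[xshift=5cm]
\draw[thick] (0,0) rectangle (3,3);
\draw[thick] (0,1)--(3,1) (2,1)--(2,3) (2,2)--(3,2) (1,0)--(1,1);
\foreach \x/\y/\l in {0.5/2.5/1,1.5/2.5/1,2.5/2.5/3,0.5/1.5/1,1.5/1.5/1,
                      2.5/1.5/4,0.5/0.5/2,1.5/0.5/5,2.5/0.5/5}
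  \node at (\x,\y) {$\l$};
\end{scope}
\begin{scope}[xshift=10cm]
\draw (0,0) grid (3,3);
\foreach \x/\y in {0.5/2.5,1.5/2.5,0.5/1.5,1.5/1.5} \node at (\x,\y) {$1$};
\foreach \x/\y/\l in {0.5/0.5/2,1.5/0.5/5,2.5/0.5/1,2.5/1.5/4,2.5/2.5/3}
  \node at (\x,\y) {$\mathbf{\l}$};
\end{scope}
\end{tikzpicture}
\caption{Left: a Baxter TLT $T$. Its only drop is $4$, and its hull omits only the
shaded crossing. Middle: the function $f$ and the floorplan $\Phi_\F(T)$. Right:
the labeling $\iso$, whose rim reads $\Phi_\B(T)=25143$. The paths are
$\Phi_\P(T)=(NEEN,\,ENEN,\,EENN)$.}
\label{fig:example}
\end{figure}

\section{The bijection with packed floorplans}\label{sec:floorplans}

\subsection{Packed floorplans and the map $\Phi_\F$}

\begin{definition}[\cite{BTLT}]
A \emph{packed floorplan} of size $(k,\ell)$ is a partition of the cells of a box
with $k$ rows and $\ell$ columns into $k+\ell-1$ rectangles, the \emph{tiles},
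such that the Southeast cell of a tile is never both strictly above and strictly
to the left of the Northwest cell of another. Let $\F_{(k,\ell)}$ be the set of
these floorplans, and $\F_n$ the set of those with $n$ tiles.
\end{definition}

We call the Northwest cell of a tile its \emph{corner}. For $T\in\T_{(k,\ell)}$,
the floorplan $\Phi_\F(T)$ is defined in~\cite{BTLT} by starting with the empty
box and placing, for $j=n,\dots,1$, the largest possible tile with corner $p_j$.

\begin{lemma}\label{lem:tiles}
For any labeled skeleton $S$, the sets $t_j=f^{-1}(j)$ are rectangles with corners
$p_j$, and they form a packed floorplan $F(S)$.
\end{lemma}

\begin{proof}
The set $t_j$ is the quadrant $\{x\ge p_j\}$ minus the quadrants $\{x\ge p_i\}$
with $i>j$. If such a $p_i$ is strictly lower and strictly further right than
$p_j$, then by (c) its parent is a proper descendant of $p_j$, whose quadrant
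contains that of $p_i$. We may thus ignore these points. Each remaining $p_i$ is
either weakly higher than $p_j$, and removes all columns from its own onwards, or
weakly further left, and removes all rows from its own onwards. So $t_j$ is a
rectangle with corner $p_j$.

Let $(r,c)$ be its Southeast cell, and suppose that some point $p$ satisfies
$p\ge(r+1,c+1)$. Then $t_j$ was cut in both directions: by a point in column $c+1$
weakly higher than $p_j$, and by a point in row $r+1$ weakly further left than
$p_j$. These two points are incomparable and both are $\le p$, contradicting (c).
The number of tiles is correct by~\eqref{eq:lines}.
\end{proof}

Once $t_n,\dots,t_{j+1}$ are placed, the free cells $x\ge p_j$ are exactly those
of $t_j$. Hence $\Phi_\F(T)$ is well defined and equals $F(S)$, where $S$ is the
labeled skeleton of $T$.

\subsection{Recovering the points and the labels}

\begin{lemma}\label{lem:corners}
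The corners of a packed floorplan form a skeleton in the same box.
\end{lemma}

\begin{proof}
Let $p=(r,c)\ne(1,1)$ be a corner. It suffices to find a corner $p'<p$, in the row
or column of $p$, such that every corner $q<p$ satisfies $q\le p'$. Indeed, this
gives (2), with $p'$ as the parent of $p$; then (c) follows by induction, and (3)
follows from~\eqref{eq:lines}.

If $r=1$ or $c=1$, take the nearest corner before $p$. Otherwise, the tile
containing $(r-1,c-1)$ does not contain $p$, so it misses $(r-1,c)$ or $(r,c-1)$.
Up to transposition, it misses $(r-1,c)$. The tile $t$ containing $(r-1,c)$ then
has its corner $p'$ in column $c$. Suppose that a corner $q<p$ is not $\le p'$.
Then $q$ is strictly lower than $p'$ and strictly to the left of column $c$. The
tile containing the cell just above $q$ has its bottom row among the rows of $t$,
so it stops before column $c$. Its Southeast cell is thus strictly above and
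strictly to the left of $p$, which is forbidden.
\end{proof}

Let $D$ be a non-empty Ferrers diagram that is a union of tiles. A tile of $D$ is
\emph{exposed} in $D$ if its bottom side lies on the border of $D$. The tile at
the bottom of the first column is exposed, and two exposed tiles share no column.
So there is a rightmost exposed tile.

\begin{lemma}\label{lem:peel}
Removing the rightmost exposed tile $t$ from $D$ leaves a Ferrers diagram.
\end{lemma}

\begin{proof}
No cell of $D$ lies below $t$. If some cell of $D$ lay to the right of $t$ in one
of its rows, then the column following $t$ would end in a row of $t$. The tile
containing the bottom cell of that column would start in that column, so it would
be exposed, and further right than $t$.
\end{proof}

Starting from the whole box, we can therefore remove the rightmost exposed tile
repeatedly, giving the labels $n,n-1,\dots,1$ to the tiles as they are removed.
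This is the \emph{tile-order} of~\cite{BTLT}.

\begin{theorem}\label{thm:F}
The map $\Phi_\F$ is a bijection from $\T_{(k,\ell)}$ to $\F_{(k,\ell)}$, and hence
from $\T_n$ to $\F_n$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:tight}, we must show that each packed floorplan is $F(S)$
for exactly one tight $S$. Throughout, $D_j=t_1\cup\dots\cup t_j$.

\emph{Existence.} Label the tiles $t_1,\dots,t_n$ and their corners
$p_1,\dots,p_n$ by the tile-order. Since every $D_j$ is a Ferrers diagram, the
label of the tile containing $x$ is a weakly increasing function of $x$. With
Lemma~\ref{lem:corners}, this shows that the corners form a labeled skeleton $S$
and that this function is $f$. So the floorplan is $F(S)$. Let $j$ be a drop. The
tile $t_j$ is exposed in $D_j$. It is not exposed in $D_{j+1}$, since it would
then have been removed before $t_{j+1}$. Hence $t_{j+1}$ has a cell below $t_j$.
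It therefore reaches the column of $p_j$ and contains $p_j\vee p_{j+1}$. Thus $S$
is tight.

\emph{Uniqueness.} Let $S$ be tight. Its points are the corners of $F(S)$, and we
show that its labels are given by the tile-order. Each $D_j=\{f\le j\}$ is a
Ferrers diagram, so $t_j$ is exposed in $D_j$. We prove by induction on $j$ that
it is the rightmost exposed tile, the case $j=1$ being clear. Suppose that a tile
to the right of $t_{j+1}$ is exposed in $D_{j+1}$. It is also exposed in $D_j$, so
by induction all the columns of $t_j$ are to the right of $t_{j+1}$. As
$p_{j+1}\not\le p_j$, the index $j$ is a drop, and $p_j\vee p_{j+1}\notin t_{j+1}$.
This contradicts tightness.
\end{proof}

\section{The bijection with twisted Baxter permutations}\label{sec:perm}

\subsection{The map $\Phi_\B$ is a tree traversal}

In~\cite{BTLT}, the labels of the points of $T$ are extended to a labeling $\iso$
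of all its cells. A crossing copies the label of its Northwest neighbor. An empty
cell with no point to its left copies its North neighbor, and one with no point
above it copies its West neighbor; these two rules agree when both apply. The word
$\Phi_\B(T)$ lists the values of $\iso$ along the rim of $T$.

Recall that the \emph{symmetric order} on a binary tree visits the left subtree,
then the root, then the right subtree.

\begin{lemma}\label{lem:inorder}
For $T\in\T_n$, the word $\Phi_\B(T)$ lists the labels of the points in symmetric
order.
\end{lemma}

\begin{proof}
By (c), no cell of the hull is a crossing. At points and at empty cells that are
not crossings, $f$ obeys the same rules as $\iso$. So $\iso=f$ on the hull. The
cells of $T$ outside the hull are all crossings, since the points in their lines
can only be above them or to their left. As crossings copy labels along diagonals,
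$\Phi_\B(T)$ is the word obtained by reading $f$ along the rim of the hull.

In~\eqref{eq:blocks}, $f$ equals the label of the root on $O$. On $L$ and on $R$
it is the function $f$ of the corresponding subtree, with its inherited labels.
Observation~\ref{obs:hull} and induction finish the proof.
\end{proof}

\subsection{Tightness as pattern avoidance}

\begin{definition}
A permutation $\pi$ is \emph{twisted Baxter} if it avoids the vincular patterns
$2\text{-}41\text{-}3$ and $3\text{-}41\text{-}2$. Equivalently, there are no
indices $i<j$ and $m>j+1$ with $\pi(j+1)<\pi(i)<\pi(j)$ and
$\pi(j+1)<\pi(m)<\pi(j)$. Let $\B_n$ be the set of inverses of twisted Baxter
permutations of size $n$.
\end{definition}

In other words, $\sigma\notin\B_n$ exactly when some entry $j+1$ precedes $j$ in
$\sigma$, with both a smaller and a larger entry standing between them.

\begin{theorem}\label{thm:B}
The map $\Phi_\B$ is a bijection from $\T_n$ to $\B_n$.
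\end{theorem}

\begin{proof}
Reading labels in symmetric order is a bijection from increasing binary trees to
permutations; its inverse cuts the word recursively at its minimum
(see~\cite[Section 1.5]{Stanley}). By Lemma~\ref{lem:blocks}, it is thus a
bijection from labeled skeletons $S$ to permutations $\sigma$. In view of
Proposition~\ref{prop:tight} and Lemma~\ref{lem:inorder}, it remains to see that
$S$ is tight if and only if $\sigma\in\B_n$.

Put $a=p_{j+1}$ and $b=p_j$. The smallest entry in the factor of $\sigma$ with ends
$j$ and $j+1$ is the label of the nearest common ancestor of $a$ and $b$. So a
smaller entry stands between them exactly when $a$ and $b$ are incomparable. By
Lemma~\ref{lem:blocks}, $j+1$ precedes $j$ with a smaller entry between them if
and only if $j$ is a drop. We now check that, for a drop $j$, a larger entry stands
between them if and only if $f(a\vee b)>j+1$.

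Let $q\le a\vee b$ be a point with label greater than $j+1$. Then $q\not\le a$, so
either $a\nearrow q$, or $q$ lies to the right of $a$ in its row. In both cases
$q$ follows $a$ in symmetric order. In the same way, $q$ precedes $b$.

Conversely, let $q$ be a point between $a$ and $b$ in symmetric order, with label
greater than $j+1$. If $q$ is incomparable with both, then $a\nearrow q\nearrow b$,
so $q\le a\vee b$. If $q$ descends from $a$, then $a$ has a right child $a'$. It
lies in the row of $a$, and $a'\nearrow b$ by Lemma~\ref{lem:blocks}, so
$a'\le a\vee b$. If $q$ descends from $b$, the same argument applies to the left
child of $b$. In each case, a point $\le a\vee b$ has label greater than $j+1$.
\end{proof}

\section{The bijection with non-intersecting lattice paths}\label{sec:paths}

\begin{definition}
Let $\P_n$ be the set of triples of pairwise disjoint lattice paths starting at
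$(-1,2)$, $(0,1)$ and $(1,0)$, each made of $n-1$ steps $N=(0,1)$ or $E=(1,0)$,
and all having the same number of $N$ steps.
\end{definition}

For words $u$ and $v$ in $N$ and $E$, drawn as paths from a common origin, write
$u\succeq v$ if they have the same endpoint and, for every $i$, the $i$-th $E$
step of $u$ is at least as high as that of $v$. The three starting points above
are consecutive on an antidiagonal. So $\P_n$ is the set of triples of words of
length $n-1$ with $u\succeq v\succeq w$.

\subsection{Binary trees and pairs of paths}

Let $B$ be a non-empty binary tree. Traverse it depth-first from the left, and let
$w_1(B)$ record $N$ for each left edge and $E$ for each right edge, when first
met. Next, complete $B$ by attaching a leaf in place of each missing child. Let
$w_2(B)$ record, from left to right, $E$ for each added left leaf and $N$ for each
added right leaf, omitting the first and the last. If $L$ and $R$ are the subtrees
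of the root, then
\begin{equation}\label{eq:words}
w_1(B)=\bigl[N\,w_1(L)\bigr]\bigl[E\,w_1(R)\bigr],
\qquad
w_2(B)=\bigl[w_2(L)\,N\bigr]\bigl[E\,w_2(R)\bigr],
\end{equation}
where a bracket is omitted when its subtree is empty.

\begin{lemma}\label{lem:pairs}
The map $B\mapsto(w_1(B),w_2(B))$ is a bijection from binary trees with $n$ nodes
to pairs $u\succeq v$ of words of length $n-1$.
\end{lemma}

\begin{proof}
Cut a pair $u\succeq v$ just before the first $E$ step shared by the two paths, or
at the end if there is none. The second part is empty or equals $(Eu'',Ev'')$ with
$u''\succeq v''$. In the first part, every $E$ step of $u$ is strictly higher than
the corresponding step of $v$. This says exactly that the first part is empty or
equals $(Nu',v'N)$ with $u'\succeq v'$. Conversely, any product of two such parts
is a pair $u\succeq v$ whose cut falls between them. These pairs therefore
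decompose uniquely according to~\eqref{eq:words}, and the lemma follows by
induction.
\end{proof}

\subsection{Adding the third path}

Let $T\in\T_n$ have tree $B$, and write its border as $E\,w\,N$. The third map
of~\cite{BTLT} is $\Phi_\P(T)=(w_1(B),w_2(B),w)$.

\begin{theorem}\label{thm:P}
The map $\Phi_\P$ is a bijection from $\T_n$ to $\P_n$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:ancestors} and~\ref{lem:blocks}, choosing $T\in\T_n$ amounts to
choosing a binary tree $B$ with $n$ nodes, and a Ferrers diagram between the hull
and the box of its skeleton. By Observation~\ref{obs:hull} and induction, the
border of the hull is $E\,w_2(B)\,N$. The possible diagrams are thus those with
border $E\,w\,N$, where $w_2(B)\succeq w$. By Lemma~\ref{lem:pairs}, choosing $B$
amounts to choosing a pair $u\succeq v$, with $v=w_2(B)$.
\end{proof}

It is known that $|\P_n|=Bax_n$~\cite{Viennot,GV}. Theorems~\ref{thm:F},
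\ref{thm:B} and~\ref{thm:P} did not use this, and they transfer it to the other
three families.

\begin{corollary}
For all $n\ge1$, we have $|\T_n|=|\F_n|=|\B_n|=Bax_n$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ABP} {\sc E.~Ackerman, G.~Barequet, R.~Y.~Pinter},
{\em A bijection between permutations and floorplans, and its applications},
Discrete Appl. Math. 154 (2006), 1674--1684.

\bibitem{ACFF} {\sc A.~Asinowski, J.~Cardinal, S.~Felsner, \'E.~Fusy},
{\em Combinatorics of rectangulations: old and new bijections}, arXiv:2402.01483.

\bibitem{BTLT} {\sc J.-C.~Aval, A.~Boussicault, M.~Bouvel, O.~Guibert, M.~Silimbani},
{\em Baxter tree-like tableaux}, arXiv:2108.06212 (2021).

\bibitem{NAT} {\sc J.-C.~Aval, A.~Boussicault, M.~Bouvel, M.~Silimbani},
{\em Combinatorics of non-ambiguous trees}, Adv. Appl. Math. 56 (2014), 78--108.

\bibitem{ABN} {\sc J.-C.~Aval, A.~Boussicault, P.~Nadeau},
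{\em Tree-like tableaux}, Electron. J. Combin. 20(4) (2013), P34; arXiv:1109.0371.

\bibitem{Baxter} {\sc G.~Baxter},
{\em On fixed points of the composite of commuting functions},
Proc. Amer. Math. Soc. 15 (1964), 851--855.

\bibitem{CGHK} {\sc F.~R.~K.~Chung, R.~Graham, V.~Hoggatt, M.~Kleiman},
{\em The number of Baxter permutations}, J. Combin. Theory Ser. A 24 (1978), 382--394.

\bibitem{DV} {\sc M.-P.~Delest, G.~Viennot},
{\em Algebraic languages and polyominoes enumeration},
Theoret. Comput. Sci. 34 (1984), 169--206.

\bibitem{DG} {\sc S.~Dulucq, O.~Guibert},
{\em Baxter permutations}, Discrete Math. 180 (1998), 143--156.

\bibitem{FFNO} {\sc S.~Felsner, \'E.~Fusy, M.~Noy, D.~Orden},
{\em Bijections for Baxter families and related objects},
J. Combin. Theory Ser. A 118 (2011), 993--1020.

\bibitem{GV} {\sc I.~Gessel, G.~Viennot},
{\em Binomial determinants, paths, and hook length formulae},
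Adv. Math. 58 (1985), 300--321.

\bibitem{Giraudo} {\sc S.~Giraudo},
{\em Algebraic and combinatorial structures on pairs of twin binary trees},
arXiv:1204.4776.

\bibitem{LR} {\sc S.~Law, N.~Reading},
{\em The Hopf algebra of diagonal rectangulations},
J. Combin. Theory Ser. A 119 (2012), 788--824.

\bibitem{Lindstrom} {\sc B.~Lindstr\"om},
{\em On the vector representations of induced matroids},
Bull. London Math. Soc. 5 (1973), 85--90.

\bibitem{PRV} {\sc L.-F.~Pr\'eville-Ratelle, X.~Viennot},
{\em An extension of Tamari lattices}, arXiv:1406.3787.

\bibitem{Reading} {\sc N.~Reading},
{\em Lattice congruences, fans and Hopf algebras},
J. Combin. Theory Ser. A 110 (2005), 237--273.

\bibitem{Stanley} {\sc R.~P.~Stanley},
{\em Enumerative Combinatorics, Volume 1}, second edition,
Cambridge University Press, 2012.

\bibitem{Viennot} {\sc G.~Viennot},
{\em A bijective proof for the number of Baxter permutations},
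Troisi\`eme S\'eminaire Lotharingien de Combinatoire, Le Klebach (1981), 28--29.

\bibitem{West} {\sc J.~West},
{\em Enumeration of Reading's twisted Baxter permutations},
talk at Permutation Patterns 2006.

\bibitem{Yao} {\sc B.~Yao, H.~Chen, C.-K.~Cheng, R.~Graham},
{\em Floorplan representations: complexity and connections},
ACM Trans. Des. Autom. Electron. Syst. 8 (2003), 55--80.

\end{thebibliography}
\end{document}
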